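\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tr}[1]{\langle #1 \rangle}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}

\begin{document}

\title{Decision Problems for Adequate Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{adequate semigroup, word problem, LOGCFL, equations, one-relator monoid}
\subjclass[2020]{20M05; 20M10, 68Q17, 03D35}

\begin{abstract}
We determine the complexity of the word problem for free adequate
semigroups. In every finite rank, rank one included, it is complete for
$\LOGCFL$, and the exponent in the known quadratic algorithm cannot be
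lowered unless the Strong Exponential Time Hypothesis fails. For free left
or right adequate semigroups of rank at least two, the word problem is
complete for $\NC^1$. We then show that decidability is lost on introducing
either unknowns or a relation: solvability of equations in a free adequate
monoid of rank at least two is undecidable, and there is an adequate monoid
with a single defining relation and undecidable word problem.
\end{abstract}

\maketitle

\section{Introduction}

\textit{Adequate semigroups} were introduced by Fountain \cite{Fountain79}
as a common generalisation of inverse semigroups and cancellative monoids.
They keep from inverse semigroups a semilattice of idempotents, and two
unary operations $+$ and $*$ which attach an idempotent to either side of
each element, but they need have no inverses. With these operations they
form a quasivariety, so they have free objects and can be given by
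generators and relations. Kambites \cite{Kambites11} identified the free
objects as semigroups of labelled directed trees, and did the same for the
one-sided classes of \textit{left} and \textit{right adequate} semigroups
\cite{KambitesLeft} (see also \cite{Branco11}). His trees correspond to
those used by Munn \cite{Munn74} for free inverse semigroups, with
retraction in place of folding.

Munn's trees were the beginning of an extensive algorithmic theory of inverse
monoids, in which three facts stand out. The word problem for a free inverse
monoid can be solved in linear time on a random access machine, and also in
logarithmic space \cite{Lohrey07}. Solvability of equations in free inverse
monoids is undecidable \cite{Rozenblat85}, in contrast to Makanin's theorem
for free monoids \cite{Makanin77}. Finally, as Gray \cite{Gray20}
discovered, one defining relation is enough to make the word problem
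undecidable. Much less is known for adequate monoids. In \cite{Kambites11}
the word problem for the free objects is solved by exhaustive search, and
the question of its exact complexity is raised. Kambites and Kazda
\cite{KambitesKazda} subsequently found a quadratic time algorithm, which to
our knowledge is the best result to date. A geometric theory of presentations
has been started, in the left adequate case, by Heath, Kambites and Szak\'acs
\cite{Pretzel}.

Our principal purpose is to answer the question from \cite{Kambites11}. We
prove that the word problem for every free adequate semigroup of finite rank
is complete for the class $\LOGCFL$ (Theorem~\ref{thm_logcfl}). It therefore
has fast parallel algorithms, but no logarithmic space algorithm unless
$\LS = \NL = \LOGCFL$. We also prove that any algorithm running in time
$O(n^{2-\varepsilon})$ would refute the Strong Exponential Time Hypothesis
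(Theorem~\ref{thm_seth}). Thus, under standard assumptions, neither of the
bounds for free inverse monoids carries over, and this is already so with one
generator. In the one-sided case the answer is different: for rank at least
two the problem is complete for $\NC^1$ (Theorem~\ref{thm_left}).

The two undecidability phenomena, on the other hand, do carry over. We show
that systems of equations over a free adequate monoid of rank at least two
define all recursively enumerable sets of powers of a generator
(Theorem~\ref{thm_equations}), and we construct a one-relator adequate monoid
with undecidable word problem (Theorem~\ref{thm_onerelator}). Both results
hold also for left and right adequate monoids.

Several of our constructions have ancestors elsewhere. The upper bound in
Theorem~\ref{thm_logcfl} is an instance of a theorem of Gottlob, Leone and
Scarcello \cite{GLS} on acyclic conjunctive queries. For the lower bound, the
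idea of routing the wires of a circuit one at a time through the centre of a
star comes from work of Gottlob, Koch, Pichler and Segoufin \cite{GKPS} on
the query language XPath; here it has to be carried out with morphisms of
trees alone, and with one edge label. The proof of
Theorem~\ref{thm_onerelator} adapts Gray's construction, using a group found
by Foniqi, Gray and Nyberg-Brodda \cite{FGN}. Other debts are recorded where
they arise.

Six sections follow. Section~\ref{sec_prelim} collects the facts we need
about adequate semigroups and complexity classes. Section~\ref{sec_trees}
contains the combinatorial constructions behind our lower bounds, and
Section~\ref{sec_word} applies them to the word problem.
Sections~\ref{sec_equations} and \ref{sec_onerelator} treat equations and
one-relator presentations respectively. In Section~\ref{sec_remarks} we
comment on the scope of the results, and on what they leave open.

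\section{Preliminaries}\label{sec_prelim}

A semigroup $S$ is \textit{left adequate} if its idempotents commute and for
each $x \in S$ there is a (necessarily unique) idempotent $x^+$ such that
$$ux = vx \iff ux^+ = vx^+ \qquad \text{for all } u, v \in S^1.$$
\textit{Right adequate} semigroups and the operation $x \mapsto x^*$ are
defined dually, and an \textit{adequate} semigroup is one with both
properties. The unary operations are regarded as part of the structure. Every
inverse semigroup is adequate, with $x^+ = xx^{-1}$ and $x^* = x^{-1}x$.
Idempotents are ordered by $e \leq f$ if $ef = e$. In a left adequate monoid
we have
\begin{equation}\label{eq_basic}
(xy)^+ = (xy^+)^+ \qquad \text{and} \qquad (xey)^+ \leq (xy)^+
\end{equation}
for all elements $x, y$ and idempotents $e$; see \cite[Section~2]{Kambites11}.

A \textit{term} over an alphabet $\Sigma$ is a string built from letters of
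$\Sigma$ (and, in the monoid case, the symbol $1$) by concatenation and the
operations $(\ )^+$ and $(\ )^*$. In the left adequate case $(\ )^*$ is not
allowed. The \textit{word problem} for a $\Sigma$-generated algebra asks
whether two given terms represent the same element. In the adequate monoid
\textit{presented} by generators $\Sigma$ and a relation $u = v$, two terms
are equal exactly if they agree under every assignment of the generators in
an adequate monoid which satisfies $u = v$. Presentations in other
quasivarieties are understood in the same way.

We use the trees of \cite{Kambites11}. A \textit{$\Sigma$-tree} is a finite
directed graph, with edges labelled from $\Sigma$, whose underlying undirected
graph is a tree, together with a \textit{start} vertex and an \textit{end}
vertex joined by a directed path, the \textit{trunk}. By a
\textit{homomorphism} we mean a map of directed graphs which preserves
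labels. A \textit{morphism} of trees is a homomorphism which also preserves
the start and end vertices, and we write $X \to Y$ if there is a morphism from
$X$ to $Y$. A tree is \textit{pruned} if its only idempotent endomorphism is
the identity. Every tree has a pruned retract, unique up to isomorphism, which
is called its \textit{pruning}.

Each term $t$ has a tree $\tr{t}$. The tree of a letter is a single edge from
start to end, and the tree of $1$ is a single vertex. The tree $\tr{st}$ is
$\tr{s} \times \tr{t}$, where $\times$ glues the end of the first factor to
the start of the second. The tree $\tr{(t)^+}$ is $\tr{t}$ with its end vertex
moved to the start, and $\tr{(t)^*}$ is defined dually.

\begin{theorem}[Kambites \cite{Kambites11,KambitesLeft}]\label{thm_free}
Two terms are equal in the free adequate monoid on $\Sigma$ if and only if
their trees have isomorphic prunings. The free adequate semigroup, and the
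free left adequate monoid and semigroup, are the subalgebras generated by
$\Sigma$ in the corresponding signatures.
\end{theorem}

A tree whose start and end coincide is called \textit{idempotent}, and we call
this vertex its \textit{root}. The following form of Theorem~\ref{thm_free}
also underlies the algorithm in \cite{KambitesKazda}.

\begin{proposition}\label{prop_criterion}
Terms $s$ and $t$ are equal in the free adequate monoid if and only if
$\tr{s} \to \tr{t}$ and $\tr{t} \to \tr{s}$. If both trees are idempotent,
then $st$ and $t$ are equal if and only if $\tr{s} \to \tr{t}$.
\end{proposition}
\begin{proof}
A tree has morphisms to and from its pruning. If two pruned trees have
morphisms to each other, then each of the two composites has an idempotent
power, which must be the identity, so the morphisms are isomorphisms. This
proves the first claim. For the second, $\tr{t}$ always embeds in $\tr{st}$,
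and $\tr{st} \to \tr{t}$ holds exactly when $\tr{s} \to \tr{t}$.
\end{proof}

We shall meet the complexity classes
$$\TC^0 \subseteq \NC^1 \subseteq \LS \subseteq \NL \subseteq \LOGCFL
\subseteq \NC^2.$$
Circuit classes are uniform. In particular $\TC^0$ consists of the problems
definable in first-order logic with counting and arithmetic, and $\NC^1$ is
alternating logarithmic time. Languages in $\NC^1$ have Boolean formulas of
logarithmic depth, and conversely the evaluation of arbitrary Boolean formulas
lies in $\NC^1$ \cite{Buss87}. The class $\LOGCFL$ consists of the languages
reducible in logarithmic space to context-free languages. It has two other
descriptions.
\begin{itemize}
\item It consists of the languages accepted in polynomial time by
nondeterministic machines with logarithmic workspace and an additional
pushdown store \cite{Sudborough78}.
\item It consists of the languages decided by logspace-uniform circuits of
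polynomial size and logarithmic depth, whose inputs are literals and whose
gates are binary conjunctions and arbitrary disjunctions
\cite{Venkateswaran91}.
\end{itemize}

The \textit{orthogonal vectors problem} asks, given two sets
$A, B \subseteq \{0,1\}^d$ of size $n$, whether there are $a \in A$ and
$b \in B$ with $a_i b_i = 0$ for all $i$. Williams \cite{Williams05} showed
that an algorithm for it with running time $n^{2-\varepsilon} d^{O(1)}$, for
some $\varepsilon > 0$, would refute the \textit{Strong Exponential Time
Hypothesis}. Running times refer to random access machines.

\section{Morphisms between Trees}\label{sec_trees}

In this section we show that the relation $\to$ on idempotent trees can express
the evaluation of circuits and the existence of orthogonal vectors. We begin
by checking that it does not matter whether we work with terms or with trees,
or how many labels we use.

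\begin{lemma}\label{lemma_convert}
The tree $\tr{t}$ can be computed from $t$ in logarithmic space. Conversely,
given an idempotent tree with at least one edge, a term of linear length which
has this tree and does not involve $1$ can be computed in logarithmic space,
and also in linear time.
\end{lemma}
\begin{proof}
Consider the gaps before, between and after the symbols of $t$. Identify the
gaps on either side of each symbol $1$. For each subterm $(u)^+$
[respectively, $(u)^*$], identify the two gaps surrounding it with each other
and with the gap at the beginning [end] of $u$. The resulting classes are the
vertices of $\tr{t}$, and each occurrence of a letter is an edge from the gap
before it to the gap after it. Brackets can be matched by counting, and the
classes found by testing undirected connectivity, both in logarithmic space
\cite{Reingold08}.

For the converse, define a string $\tau(v)$ for each vertex $v$ as follows.
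For each neighbour $v'$ of $v$ further from the root, joined to $v$ by an edge
labelled $a$, write $(a\,\tau(v'))^+$ if the edge leaves $v$ and
$(\tau(v')\,a)^*$ if it enters $v$; concatenate the results. The required term
is the string of the root. It can be written out during one walk around the
tree, and such a walk needs only logarithmic space.
\end{proof}

To remove labels we replace edges by oriented paths, a familiar device in the
theory of graph homomorphisms \cite{HellNesetril}. Fix $k \geq 1$. For
$1 \leq i \leq k$ let $P_i$ be the path consisting of $i+1$ forward edges, one
backward edge, and $k+2-i$ forward edges, all with the same label. If $X$ is an
idempotent tree with labels in $\{1, \dots, k\}$, let $\widehat{X}$ be the
idempotent tree obtained by replacing each edge labelled $i$ with a copy of
$P_i$.

\begin{lemma}\label{lemma_onelabel}
For idempotent trees $X$ and $Y$ we have $X \to Y$ if and only if
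$\widehat{X} \to \widehat{Y}$.
\end{lemma}
\begin{proof}
The direct implication is clear. Suppose
$\phi : \widehat{X} \to \widehat{Y}$ is a morphism. Define the \textit{height}
of a vertex to be the number of forward edges minus the number of backward
edges on the path to it from the root. Morphisms preserve height. Each $P_i$
rises by $k+2$, and its interior vertices have heights strictly between those
of its ends. So the original vertices are exactly those whose height is
divisible by $k+2$, and $\phi$ takes original vertices to original vertices.

The interior of a copy of $P_i$ is connected and its image contains no
original vertex, so it is mapped into the interior of a single copy of some
$P_j$. By considering heights, the first and last vertices of $P_i$ go to the
first and last vertices of this copy. The initial directed segment of $P_i$
must fit into that of $P_j$, so $i \leq j$. The same is true of the final
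directed segments, so $i \geq j$. Hence $\phi$ restricts to a morphism from
$X$ to $Y$.
\end{proof}

\begin{definition}[Layered circuits]
A \textit{layered circuit} of depth $D$ consists of a finite set
$V = V_0 \sqcup \dots \sqcup V_D$ of gates, a subset of $V_0$ whose elements
are called \textit{true}, an output gate in $V_D$, and two subsets
$A(g), B(g) \subseteq V_{i-1}$ for each $g \in V_i$ with $i \geq 1$. Such a
gate $g$ is \textit{true} if both $A(g)$ and $B(g)$ contain a true gate.
\end{definition}

Fix a layered circuit. We construct trees with labels in
$V \cup \{\mathsf{a}, \mathsf{b}, \mathsf{t}\}$. A \textit{pendant} at a
vertex means an edge from that vertex to a new leaf.

The tree $T$ has a central vertex $c$ and, for each gate $g$, vertices
$v_g$, $u_g$, $u'_g$ and $c_g$, with edges
$$c_g \xleftarrow{\ \mathsf{b}\ } u'_g \xleftarrow{\ \mathsf{a}\ } v_g
\xrightarrow{\ \mathsf{a}\ } u_g \xrightarrow{\ \mathsf{b}\ } c.$$
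At $u_g$ there is one pendant, labelled $g$. At $u'_g$ there is a pendant
labelled $h$ for every $h \in V$. If $g$ is a true gate of $V_0$ then there is
a pendant labelled $\mathsf{t}$ at $v_g$. The root of $T$ is $v_o$, where $o$
is the output gate.

For an idempotent tree $E$, let $H(E)$ be the set of gates $f$ for which some
homomorphism from $E$ to $T$ sends the root to $v_f$. For gates $g$ and $h$,
let $Z_{g,h}(E)$ be the idempotent tree obtained from the path
$$z_0 \xrightarrow{\ \mathsf{a}\ } z_1 \xrightarrow{\ \mathsf{b}\ } z_2
\xleftarrow{\ \mathsf{b}\ } z_3 \xleftarrow{\ \mathsf{a}\ } z_4$$
by attaching a pendant labelled $g$ at $z_1$, a pendant labelled $h$ at $z_3$,
and the tree $E$ by its root at $z_4$. Its root is $z_0$.

\begin{lemma}\label{lemma_wire}
The set $H(Z_{g,h}(E))$ equals $H(E) \cup \{g\}$ if $h \in H(E)$, and equals
$H(E)$ otherwise.
\end{lemma}
\begin{proof}
Suppose $z_0$ is sent to $v_f$, so that $z_1$ goes to $u'_f$ or $u_f$. In the
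first case $z_2$, $z_3$ and $z_4$ must go to $c_f$, $u'_f$ and $v_f$. Both
pendants can be accommodated, so such a homomorphism exists exactly when
$f \in H(E)$. In the second case the pendant at $z_1$ requires $f = g$. Then
$z_2$ goes to $c$, the pendant at $z_3$ forces $z_3$ to go to $u_h$, and $z_4$
goes to $v_h$. Such a homomorphism exists exactly when $f = g$ and
$h \in H(E)$.
\end{proof}

\begin{proposition}\label{prop_circuit}
From a layered circuit with $D = O(\log |V|)$ one can compute, in logarithmic
space, idempotent trees $S$ and $T$ such that $S \to T$ if and only if the
output gate is true.
\end{proposition}
\begin{proof}
Take $T$ as above. For $1 \leq i \leq D$, let $A_i(E)$ be the result of
applying to $E$ in turn the operators $Z_{g,h}$ for all $g \in V_i$ and
$h \in A(g)$, in lexicographic order. By Lemma~\ref{lemma_wire} these steps
add only gates of $V_i$, and depend only on gates of $V_{i-1}$. Hence
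$$H(A_i(E)) = H(E) \cup \{ g \in V_i : A(g) \cap H(E) \neq \emptyset \}.$$
Define $B_i(E)$ in the same way from the sets $B(g)$.

Let $E_0$ consist of a root with one pendant labelled $\mathsf{t}$, and put
$$E_i = A_i(E_{i-1}) \times B_i(E_{i-1}).$$
For idempotent trees we have $H(E \times E') = H(E) \cap H(E')$. It follows by
induction that $H(E_i)$ is the set of true gates in $V_0 \cup \dots \cup V_i$.
So $S = E_D$ has the required property.

An edge of $E_D$ is specified by a word of length at most $D$ over $\{A, B\}$,
at most one pair of gates, and a bounded amount of further information. Such
addresses have $O(\log |V|)$ bits and determine the incidences directly, so
$S$ can be listed in logarithmic space. The same is clearly true of $T$.
\end{proof}

The trees just constructed are too large to give a sharp lower bound on time,
for which we need a second construction. A morphism must accommodate
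\textit{every} branch of its domain, so the difficulty is to say that
\textit{some} branch has a given property. We arrange for the codomain to
single out one branch and absorb all the others.

\begin{proposition}\label{prop_ov}
From an instance $A, B \subseteq \{0,1\}^d$ of the orthogonal vectors problem
one can compute idempotent trees $S$ and $T$, with four labels and
$O(n \log n \, (d + \log n))$ edges, such that $S \to T$ if and only if there
is an orthogonal pair. The time taken is linear in this bound, up to
logarithmic factors.
\end{proposition}
\begin{proof}
Assume $n \geq 2$, let $\ell = \lceil \log_2 n \rceil$, and index the vectors
of $A$ as $a^j$, where $j$ runs through a set $J \subseteq \{0,1\}^\ell$. The
labels are $0$, $1$, $\gamma$ and $\sigma$.

The \textit{comb} of a sequence $(C_1, \dots, C_{\ell+d})$ of subsets of
$\{0,1\}$ is a directed path of $\ell + d$ edges labelled $\gamma$, rooted at
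its first vertex, with a pendant labelled $\epsilon$ at the end of the $i$th
edge for each $\epsilon \in C_i$. One comb has a morphism to another exactly
when its sequence is termwise contained in that of the other. We use three
kinds of comb.
\begin{itemize}
\item For $j \in J$, the comb $Q_j$ has sequence
$(\{j_1\}, \dots, \{j_\ell\}, \{a^j_1\}, \dots, \{a^j_d\})$.
\item For $b \in B$, the comb $K_b$ has $C_{\ell+i} = \{0\}$ whenever
$b_i = 1$, and all its other sets are $\{0,1\}$.
\item For $j \in J$ and $i \leq \ell$, the comb $D_{j,i}$ has
$C_i = \{1 - j_i\}$, and all its other sets are $\{0,1\}$.
\end{itemize}
Thus $Q_j \to K_b$ if and only if $a^j$ and $b$ are orthogonal, while
$Q_{j'} \to D_{j,i}$ for some $i$ if and only if $j' \neq j$.

The tree $S$ has an edge labelled $\sigma$ from its root to a vertex $s$. For
each $j \in J$ there is another edge labelled $\sigma$ into $s$, from the root
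of a copy of $Q_j$. The tree $T$ has all the combs $K_b$ attached at its root
and, for each $j \in J$, an edge labelled $\sigma$ from its root to a vertex
$s_j$. For each $i \leq \ell$ there is another edge labelled $\sigma$ into
$s_j$, from the root of a copy of $D_{j,i}$.

A morphism from $S$ to $T$ sends $s$ to some $s_j$. It then sends the root of
each $Q_{j'}$, independently, to the root of $T$ or to the root of some
$D_{j,i}$. All edges of a comb point away from its root, so the whole of
$Q_{j'}$ goes into a single comb attached at that vertex. For $j' \neq j$ some
$D_{j,i}$ is available. The comb $Q_j$ must go into some $K_b$, which is
possible exactly when $a^j$ is orthogonal to a vector of $B$. The bounds on
size and time are immediate.
\end{proof}

\section{The Word Problem}\label{sec_word}

We can now prove our main results on the free objects.

\begin{theorem}\label{thm_logcfl}
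For every finite non-empty set $\Sigma$, the word problems for the free
adequate semigroup and the free adequate monoid on $\Sigma$ are complete for
$\LOGCFL$ under logarithmic space reductions.
\end{theorem}
\begin{proof}
For the upper bound, by Proposition~\ref{prop_criterion} it suffices to test
$\tr{s} \to \tr{t}$ and $\tr{t} \to \tr{s}$ one after the other. For the first
test, a nondeterministic machine reads $s$ from left to right while storing a
\textit{current} vertex of $\tr{t}$, initially the start vertex. It has access
to $\tr{t}$ by Lemma~\ref{lemma_convert}, and acts as follows.
\begin{itemize}
\item On reading a letter, it moves along an edge with that label, rejecting
if there is none.
\item On entering a subterm $(u)^+$, it pushes the current vertex. On leaving,
it pops that vertex and makes it current.
\item On entering a subterm $(u)^*$, it pushes the current vertex and guesses a
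new one. On leaving, it pops the stored vertex and rejects unless this is the
current vertex.
\end{itemize}
By induction on $u$, the machine can pass from $y$ to $z$ while reading a
subterm $u$ exactly when some homomorphism from $\tr{u}$ to $\tr{t}$ sends the
start to $y$ and the end to $z$. It accepts if it finishes at the end vertex.
It runs in polynomial time with logarithmic workspace and a pushdown store, so
the word problem lies in $\LOGCFL$.

For the lower bound, take a language in $\LOGCFL$ and an input word. Consider
the corresponding circuit from Section~\ref{sec_prelim}, and let $D$ be a
logarithmic bound on its depth. We form a layered circuit with a gate $(g,i)$
for each node $g$ and $0 \leq i \leq D$. Declare $(g,0)$ true if $g$ is a
literal satisfied by the input. For $i \geq 1$, choose the two sets belonging
to $(g,i)$ as follows:
\begin{itemize}
\item if $g$ is a literal, both are $\{(g,i-1)\}$;
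\item if $g$ is a disjunction, both consist of the gates $(h,i-1)$ with $h$ an
input of $g$;
\item if $g$ is the conjunction of $h$ and $h'$, they are $\{(h,i-1)\}$ and
$\{(h',i-1)\}$.
\end{itemize}
By induction, $(g,i)$ has the same value as $g$ whenever $i$ is at least the
depth of $g$. Take as output the copy in layer $D$ of the original output.

Proposition~\ref{prop_circuit} now provides trees $S$ and $T$ with
$S \to T$ exactly when the input is accepted. By
Lemma~\ref{lemma_onelabel} we may replace them by $\widehat{S}$ and
$\widehat{T}$, labelled by a single letter of $\Sigma$, at polynomial cost in
size. Lemma~\ref{lemma_convert} turns these into terms $s$ and $t$ not
involving $1$. By Proposition~\ref{prop_criterion}, the input is accepted if
and only if $st$ and $t$ are equal. Every step takes logarithmic space.
\end{proof}

\begin{corollary}
These word problems lie in $\NC^2$, and so can be solved in space
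$O(\log^2 n)$. They can be solved in logarithmic space if and only if
$\LS = \LOGCFL$.
\end{corollary}

Our second theorem shows that the algorithm of Kambites and Kazda
\cite{KambitesKazda} has, conditionally, the best possible exponent.

\begin{theorem}\label{thm_seth}
Suppose the word problem for some free adequate semigroup or monoid of finite
positive rank can be solved in time $O(N^{2-\varepsilon})$ on inputs of length
$N$, where $\varepsilon > 0$. Then the Strong Exponential Time Hypothesis is
false.
\end{theorem}
\begin{proof}
We may assume $\varepsilon < 1$. Apply Proposition~\ref{prop_ov} to an instance
of the orthogonal vectors problem. Since there are only four labels, passing to
$\widehat{S}$ and $\widehat{T}$ multiplies the size by a constant. As in the
previous proof, we obtain an equivalent instance of the word problem in one
letter, this time of length $N = O(n \log n \, (d + \log n))$. This solves the
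orthogonal vectors problem in time $n^{2-\varepsilon/2} d^{O(1)}$, and the
result of Williams applies.
\end{proof}

Both lower bounds use branches which change direction. The tree of a term not
involving $*$ has all its edges directed away from the start, and this makes
the one-sided problem easier. Recall that a \textit{projection} is a reduction
of polynomial size in which each output symbol depends on at most one input
bit.

\begin{theorem}\label{thm_left}
The word problem for a free left or right adequate semigroup or monoid of
finite rank lies in $\NC^1$. If the rank is at least two, then every language
in $\NC^1$ reduces to it by projections. In rank one it lies in $\TC^0$.
\end{theorem}
\begin{proof}
By duality we need only consider the left adequate case. Let $s$ and $t$ be
terms, and append to each a new letter $\#$. Then $\tr{s} \to \tr{t}$ if and
only if there is a homomorphism from $S = \tr{s\#}$ to $T = \tr{t\#}$
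preserving the start. Regard $S$ and $T$ as rooted at their start vertices.
The other vertices correspond to occurrences of letters, each occurrence giving
the vertex at which its edge ends. One occurrence is a proper ancestor of
another exactly when it comes earlier and every pair of brackets enclosing it
also encloses the other. Hence ancestors, parents and depths can be computed in
$\TC^0$.

We build a Boolean formula whose gates are the pairs $(p,q)$ of vertices of $S$
and $T$ such that the depth of $p$ exceeds that of $q$ by $0$ or $1$. If the
depths are equal, $(p,q)$ is the conjunction of a constant and the gates
$(p',q)$ with $p'$ a child of $p$. The constant is true when $p$ and $q$ are
the roots, or when the edges entering them have the same label. If the depths
differ, $(p,q)$ is the disjunction of the constant false and the gates $(p,q')$
with $q'$ a child of $q$. By induction from the leaves, a gate $(p,q)$ of the
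first kind is true exactly when its constant is true and the subtree below $p$
maps to the subtree below $q$, with $p$ going to $q$. So the pair of roots is
true exactly when $\tr{s} \to \tr{t}$.

Every other gate is an input to exactly one gate, so this is a formula. Moreover
$(p,q)$ is an ancestor of $(p',q')$ in the formula exactly when $p$ and $q$ are
ancestors of $p'$ and $q'$ respectively, equality being allowed. Ordering
siblings by their positions in the terms, we can therefore compare gates in
preorder in $\TC^0$. Write a gate which has $k$ gates as inputs as $k$ copies of
its binary connective followed by its constant. Concatenating these strings in
preorder gives the formula in Polish notation, and the position of each symbol
is found by counting. So the formula can be written out in $\TC^0$, and
evaluated in $\NC^1$ by \cite{Buss87}. The upper bound now follows from
Proposition~\ref{prop_criterion}.

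In rank one, a branch of height $h$ maps onto a directed path of length $h$.
Hence $\tr{s} \to \tr{t}$ if and only if the trunks have equal length and, for
each $i$, the height of the subtree below the $i$th trunk vertex is at most as
great in $\tr{s}$ as in $\tr{t}$. This can be tested in $\TC^0$.

For the lower bound we use gadgets of the kind familiar from tree isomorphism
\cite{JKMT}. Let $a$ and $b$ be distinct letters, and write $[x,y]$ for
$(ax)^+(by)^+$. To a formula $\varphi$ built from literals by binary
conjunctions and disjunctions, and an assignment to its variables, we attach
terms $s_\varphi$ and $t_\varphi$ with idempotent trees. For a literal, take
$s_\varphi = (a)^+$, and take $t_\varphi = (a)^+$ or $(b)^+$ according as the
literal is true or false. Then put
\begin{align*}
s_{\varphi \wedge \psi} &= [s_\varphi, s_\psi], &
t_{\varphi \wedge \psi} &= [t_\varphi, t_\psi], \\
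s_{\varphi \vee \psi} &= (a[s_\varphi, s_\psi])^+, &
t_{\varphi \vee \psi} &= (a[t_\varphi, s_\psi])^+ \, (a[s_\varphi, t_\psi])^+.
\end{align*}
Since all edges point away from the root, $\tr{[x,y]} \to \tr{[x',y']}$ holds
exactly when $\tr{x} \to \tr{x'}$ and $\tr{y} \to \tr{y'}$. By induction,
$\tr{s_\varphi} \to \tr{t_\varphi}$ if and only if $\varphi$ is true. For a
formula of depth $D$ these terms have length $2^{O(D)}$, and each of their
symbols depends on at most one variable. So comparing $s_\varphi t_\varphi$
with $t_\varphi$ gives the required projection.
\end{proof}

\section{Equations}\label{sec_equations}

Let $F$ be the free adequate or the free left adequate monoid on a set $\Sigma$
containing distinct letters $a$ and $b$. An \textit{equation} over $F$ is a
pair of terms in the letters of $\Sigma$ and some unknowns, and a
\textit{solution} is an assignment of elements of $F$ to the unknowns which
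makes the two terms equal. We shall encode arithmetic, using the trunk to count
and short branches to mark positions on it.

For a tree $X$, let $w(X)$ be the label of its trunk, and let $L(X)$ be the set
of labels of directed paths beginning at the start vertex. If $X \to Y$ then
$w(X) = w(Y)$ and $L(X) \subseteq L(Y)$. By
Proposition~\ref{prop_criterion}, $w$ and $L$ are therefore well defined on
$F$. Directly from the operations on trees,
$$w(xy) = w(x)w(y), \qquad L(xy) = L(x) \cup w(x)L(y), \qquad L(x^+) = L(x).$$
We write $x \sqsubseteq y$ as an abbreviation for the equation $y^+x^+ = y^+$.
It implies $L(x) \subseteq L(y)$, and it holds whenever there is a homomorphism
from a tree for $x$ to a tree for $y$ which preserves the start.

We use the three \textit{marks} $p = ba$, $q = bba$ and $c = bbb$, none of
which is a prefix of another. For a mark $m$ and $x \in F$, define the finite
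set
$$I_m(x) = \{ i \geq 0 : a^i m \in L(x) \}.$$
Say that $x$ has \textit{length} $n$ if $w(x) = a^n$. In that case, since marks
begin with $b$, we have $I_m(xy) = I_m(x) \cup (n + I_m(y))$.

\begin{lemma}\label{lemma_commute}
Suppose that $u$ has length $n \geq 1$ and that $zu = uz$. Then $z$ has some
length $N$, and for each mark $m$:
\begin{itemize}
\item[(i)] every element of $I_m(z)$ is congruent modulo $n$ to an element of
$I_m(u)$;
\item[(ii)] if $I_m(u) = \{0\}$ then $n$ divides $N$, and $I_m(z)$ is the set
of multiples of $n$ in the interval $[0,N)$.
\end{itemize}
\end{lemma}
\begin{proof}
The word $w(z)$ commutes with $a^n$, so it is a power $a^N$. Put $I = I_m(z)$
and $K = I_m(u)$. From $zu = uz$ we obtain
$$I \cup (N + K) = K \cup (n + I).$$
The least element of $I$ in a given residue class modulo $n$ is not in $n + I$,
so it lies in $K$. This proves (i).

Now suppose $K = \{0\}$. If $j$ is a non-zero element of $I \cup \{N\}$ then
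$j - n \in I$. Descending from $N$, we see that $n$ divides $N$ and that $I$
contains all multiples of $n$ in $[0,N)$. If $I$ is non-empty with greatest
element $j$, then $j + n \in I \cup \{N\}$ forces $j + n = N$. Together with
(i) this proves (ii).
\end{proof}

Call $x$ a \textit{numeral} if $xa = ax$. By Lemma~\ref{lemma_commute}, a
numeral has a length and satisfies $I_m(x) = \emptyset$ for every mark $m$.
Every power of $a$ is a numeral. Multiplying numerals adds their lengths. To
multiply lengths we use the fact that $n(n+1)$ is the least common multiple of
$n$ and $n+1$, as in J.~Robinson's work on definability \cite{Robinson49}.
Minimality can be expressed by equations because non-multiples of $n$ can be
given a mark of their own.

Let $\Theta(x,x')$ be the following system, with additional unknowns $y$, $z$
and $z'$:
\begin{align}
y \, (q^+ a) &= (q^+ a) \, y, & xc &\sqsubseteq ayc, \label{eq_y} \\
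z \, (p^+ a y) &= (p^+ a y) \, z, & x'c &\sqsubseteq zc, \label{eq_z} \\
z' \, (q^+ x a) &= (q^+ x a) \, z', & xaz'c &\sqsubseteq zc. \label{eq_zz}
\end{align}

\begin{proposition}\label{prop_square}
If $x$ and $x'$ are numerals of lengths $n$ and $n'$ and $\Theta(x,x')$ has a
solution, then $n' = n(n+1)$. Conversely, $\Theta(a^n, a^{n(n+1)})$ has a
solution for every $n \geq 1$.
\end{proposition}
\begin{proof}
Take a solution. By \eqref{eq_y} and Lemma~\ref{lemma_commute}, $y$ has some
length $k$, with $I_q(y) = \{0, \dots, k-1\}$ and
$I_p(y) = I_c(y) = \emptyset$. Since $n \in I_c(xc)$ and
$I_c(ayc) = \{k+1\}$, we have $n = k+1$.

It follows that $u = p^+ay$ has length $n$, with
$$I_p(u) = \{0\}, \qquad I_q(u) = \{1, \dots, n-1\}, \qquad
I_c(u) = \emptyset.$$
By \eqref{eq_z} and Lemma~\ref{lemma_commute}, $z$ has a length $N$ divisible
by $n$, the set $I_q(z)$ contains no multiple of $n$, and
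$I_c(z) = \emptyset$. Hence $I_c(zc) = \{N\}$, and $x'c \sqsubseteq zc$ gives
$n' = N$.

Similarly, by \eqref{eq_zz}, $z'$ has a length $N'$ divisible by $n+1$, and
$I_q(z')$ is the set of multiples of $n+1$ in $[0,N')$. We now use
$xaz'c \sqsubseteq zc$ twice. The mark $c$ shows that $N = n+1+N'$, so $N$ is a
positive common multiple of $n$ and $n+1$. The mark $q$ shows that every
multiple of $n+1$ strictly between $0$ and $N$ lies in $I_q(zc) = I_q(z)$, and
so is not a multiple of $n$. Thus $N = n(n+1)$.

For the converse, take
$$y = (q^+a)^{n-1}, \qquad z = (p^+ay)^{n+1}, \qquad z' = (q^+a^{n+1})^{n-1}.$$
The three commutation equations hold because an element commutes with its
powers. For each of the other three, the two sides have the same trunk label,
and we map trunk to trunk. The only branches to be accommodated are those of
$xaz'c$. They are labelled $q$ and occur at positions $j(n+1)$ for
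$1 \leq j < n$. None of these positions is divisible by $n$, so $zc$ has a
branch labelled $q$ at each of them.
\end{proof}

\begin{theorem}\label{thm_equations}
Let $F$ be a free adequate, left adequate or right adequate monoid of rank at
least two, and let $a$ be a free generator. For every recursively enumerable
set $K$ of positive integers there is a finite system of equations over $F$,
with a distinguished unknown $x$, such that $k \in K$ if and only if the system
has a solution with $x = a^k$. In particular, solvability of finite systems of
equations over $F$ is undecidable.
\end{theorem}
\begin{proof}
The right adequate case is dual to the left, so let $F$ be as above. By the
Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich93}, $K$ is the
set of values of one variable in the positive integer solutions of a polynomial
equation. Introduce further variables and use the identity
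$$(i+j)(i+j+1) = i(i+1) + j(j+1) + 2ij.$$
This replaces the polynomial equation by a finite system, in positive integers,
of conditions of the forms $i = 1$, $i + j = l$ and $j = i(i+1)$.

For each variable $i$ take unknowns $x_i$ and $y_i$, with the equations
$x_i a = a x_i$ and $x_i = a y_i$. These force $x_i$ to be a numeral of positive
length. Translate the three kinds of condition into $x_i = a$, $x_i x_j = x_l$
and $\Theta(x_i, x_j)$ respectively, with fresh additional unknowns for each
copy of $\Theta$. By Proposition~\ref{prop_square}, the lengths of the $x_i$ in
any solution satisfy the arithmetic system, and every solution of the
arithmetic system gives a solution in $F$ with each $x_i$ the corresponding
power of $a$.
\end{proof}

\section{One Defining Relation}\label{sec_onerelator}

Gray's construction \cite{Gray20} starts with a one-relator group containing a
finitely generated submonoid $Q$ with undecidable membership problem. It
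adjoins a letter $x$, and makes $xwx^{-1}$ right invertible exactly for
$w \in Q$. In an adequate monoid neither $x^{-1}$ nor the inverses of the group
generators are available, so our single relation must supply all of these as
well as defining the group. We obtain them from overlaps in a positive
relator; compare the positive two-relator inverse monoid in \cite{FGN}.

Let $r = (\beta\alpha^2)^2(\alpha^2\beta)^2$, and let $G$ be the group with
generators $\alpha, \beta$ and the relation $r = 1$. In terms of the generators
$g = \beta\alpha^2$ and $h = \alpha$ the relation reads
$g^2h^2 = h^2g^{-2}$. Foniqi, Gray and Nyberg-Brodda \cite{FGN} proved that
this group has a finitely generated submonoid $Q$ in which membership is
undecidable.

Suppose elements $\alpha$ and $\beta$ of any monoid satisfy $r = 1$. Since $r$
begins and ends with $\beta$, this element is invertible. The word obtained by
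deleting the first and last letters of $r$ is then invertible, and it begins
and ends with $\alpha$, so $\alpha$ is invertible too. Hence $r = 1$ is also a
monoid presentation of $G$. In particular we can choose words
$w_1, \dots, w_k \in \{\alpha, \beta\}^*$ generating $Q$, and a word
$v \in \{\alpha, \beta\}^*$ representing $\beta^{-1}$.

For $w \in \{\alpha, \beta\}^*$, let $\widetilde{w} \in \{x,y,z\}^*$ be its
image under the substitution $\alpha \mapsto xzy$, $\beta \mapsto xy$. Put
$s = y\widetilde{v}$, and consider the relation
\begin{equation}\label{eq_relation}
\widetilde{r} \ (x\widetilde{w}_1 s)^+ (x\widetilde{w}_2 s)^+ \cdots
(x\widetilde{w}_k s)^+ = 1.
\end{equation}

\begin{lemma}\label{lemma_derive}
If elements $x, y, z$ of a left adequate monoid satisfy \eqref{eq_relation},
then $(x\widetilde{w}s)^+ = 1$ for every word $w$ representing an element of
$Q$.
\end{lemma}
\begin{proof}
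Write \eqref{eq_relation} as $\widetilde{r}e = 1$, where $e$ is idempotent.
Then $e = \widetilde{r}ee = \widetilde{r}e = 1$. Hence $\widetilde{r} = 1$ and,
since idempotents commute, $(x\widetilde{w}_i s)^+ = 1$ for each $i$. It
follows that the value of $\widetilde{w}$ depends only on the element of $G$
represented by $w$, and that $xs = xy\widetilde{v} = 1$. In particular $sx$ is
idempotent.

We now use induction on the length of $w$ as a product of the $w_i$. For the
empty product we have $(xs)^+ = 1$. If $(x\widetilde{w}s)^+ = 1$ then, by
\eqref{eq_basic},
$$(x\widetilde{w}\widetilde{w}_i s)^+
\geq (x\widetilde{w} \, sx \, \widetilde{w}_i s)^+
= \big(x\widetilde{w}s \, (x\widetilde{w}_i s)^+\big)^+
= (x\widetilde{w}s)^+ = 1,$$
as required.
\end{proof}

\begin{lemma}\label{lemma_model}
There are elements $x, y, z$ of an inverse monoid which satisfy
\eqref{eq_relation}, and for which $(x\widetilde{w}s)^+ = 1$ only if $w$
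represents an element of $Q$.
\end{lemma}
\begin{proof}
We work in the monoid of partial bijections of $G \times \mathbb{N}$, composed
from left to right. Here $f^+$ is the identity map on the domain of $f$. Let $G$
act by right multiplication in the first coordinate. Choose a bijection $x$ from
$G \times \mathbb{N}$ onto $Q \times \mathbb{N}$, so that $xx^{-1} = 1$, and put
$$y = x^{-1}\beta, \qquad z = x^{-1}\alpha\beta^{-1}x.$$
Then $xy = \beta$ and $xzy = \alpha$, so $\widetilde{w}$ acts as $w$ does, and
$s = x^{-1}$. The map $x\widetilde{w}s = xwx^{-1}$ is everywhere defined exactly
when $Qw \subseteq Q$, that is, when $w \in Q$. This gives both
\eqref{eq_relation} and the final claim.
\end{proof}

\begin{theorem}\label{thm_onerelator}
The adequate monoid with generators $x, y, z$ and the single defining relation
\eqref{eq_relation} has undecidable word problem. So does the left adequate
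monoid with this presentation, and the right adequate monoid with the dual
presentation.
\end{theorem}
\begin{proof}
Inverse monoids are adequate and adequate monoids are left adequate. By
Lemmas~\ref{lemma_derive} and \ref{lemma_model}, in either of the first two
monoids we therefore have $(x\widetilde{w}s)^+ = 1$ if and only if $w \in Q$.
The third case is dual.
\end{proof}

\section{Remarks}\label{sec_remarks}

The proof of Theorem~\ref{thm_logcfl} is unchanged if the alphabet is part of
the input. So deciding whether an identity holds in all adequate semigroups is
$\LOGCFL$-complete, and remains so for identities in one variable. Free
adequate semigroups are also free Ehresmann semigroups
\cite[Section~6]{Kambites11}, so the same is true of the equational theory of
Ehresmann semigroups. In purely combinatorial terms, Theorems~\ref{thm_logcfl}
and \ref{thm_seth} give the complexity of deciding whether one rooted oriented
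tree has a homomorphism to another.

The proof of Theorem~\ref{thm_onerelator} applies to presentations in any
quasivariety of left adequate monoids which contains the inverse monoids, and so
to ample and left ample monoids. It uses the fact that the idempotent $sx$
commutes with the other idempotents, and it does not apply as it stands to
Ehresmann monoids.

We have not developed the general theory of presentations, analogous to that of
Stephen for inverse monoids, which is hoped for in \cite{Pretzel}.
Theorem~\ref{thm_onerelator} sets a limit on such a theory: it cannot yield a
decision procedure even for all one-relator presentations. The relation
\eqref{eq_relation} makes essential use of $+$, and our result says nothing
about a single relation between two words.

Two cases of the problem of solving equations also remain open. The first is
rank one, where the marks of Section~\ref{sec_equations} are unavailable because
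a long trunk absorbs short branches. The second is that of unknowns restricted
to be idempotent. For free inverse monoids this restricted problem is decidable
\cite{DMSS}, and for free left adequate monoids it is essentially unification in
the description logic $\mathcal{EL}$, which is $\mathsf{NP}$-complete
\cite{BaaderMorawska}. We do not know whether it is decidable for free adequate
monoids.

\end{document}
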